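\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\kbar}{{\bar k}}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\ns}{\mathrm{ns}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Tate module and Frobenius elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

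\begin{abstract}
Dokchitser, Dokchitser and Morgan expressed the Galois action on the Tate module
of a Jacobian over a local field through the special fibre of a semistable model.
We deduce their theorem in a few lines from the semistable case: the Galois group is
generated by subgroups over whose fixed fields the curve is already semistable,
with the same geometric special fibre. We also prove the semistable case directly,
using line bundles on the regular model.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a non-Archimedean local field\footnote{A Henselian discretely valued field
with finite residue field is enough.}, $C/K$ a smooth proper geometrically connected
curve of genus $g\ge1$, and $l$ a prime other than the residue characteristic.
Write $A$ for the Jacobian of $C$, $\Kbar$ for a separable closure of $K$, and $G_K$
for its Galois group. A theorem of Dokchitser, Dokchitser and Morgan \cite{DDM} relates
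the $G_K$-module $T=T_lA$ to the reduction of $C$ over an extension of $K$.
Our aim is to give a short proof of it.

Choose a finite Galois extension $F/K$ such that the minimal regular model $\cC/\cO_F$
of $C_F$ is semistable \cite{DM}. Let $k_F$, $I_F$ and $F^\nr$ be the residue field,
inertia group and maximal unramified extension of $F$, and let $\kbar$ be the residue
field of $F^\nr$. Let $Y=\cC_\kbar$ be the geometric special fibre, $\Upsilon$ its dual
graph, $\tilde Y$ its normalisation, and $\JJ$ the set of components of $\tilde Y$.
Grothendieck's theorem on semistable curves (Theorem \ref{semistable} below) supplies
a filtration
\begin{equation}\label{filtration}
  0\subset T^t\subset T^{I_F}\subset T
\end{equation}
and identifies its successive quotients, as $G_F$-modules, with
\begin{equation}\label{pieces}
  H^1(\Upsilon,\Z)\otimes\Z_l(1),\qquad T_l\Pic^0\tilde Y,\qquad
  H_1(\Upsilon,\Z)\otimes\Z_l .
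\end{equation}
The problem is to pass from $G_F$ to $G_K$.

\begin{theorem}[{\cite[Thm.~1.5]{DDM}}]\label{main}\leavevmode
\begin{enumerate}
\item The action of $G_K$ on $C_F$ extends to a
semilinear\footnote{See Notation \ref{actions}.} action on $\cC/\cO_F$.
This induces actions on $\cC_{k_F}$, $\Upsilon$, $\Pic^0Y$ and $\Pic^0\tilde Y$.
\item On non-singular points of $Y$, an element $\sigma\in G_K$ acts as
$$
  Y(\kbar)_\ns\xrightarrow{\text{lift}}\cC(\cO_{F^\nr})=C(F^\nr)
  \xrightarrow{\ \sigma\ }C(F^\nr)\xrightarrow{\text{reduce}}Y(\kbar)_\ns,
$$
whichever lift is chosen. This determines its action on $\cC_{k_F}$.
\item As $G_K$-modules,
$$
  T_l\Pic^0\tilde Y\cong\bigoplus_{\Gamma\in\JJ/G_K}
  \Ind_{\Stab(\Gamma)}^{G_K}T_l\Pic^0\Gamma .
$$
\item The filtration \eqref{filtration} is preserved by $G_K$, and the identifications
of its quotients with \eqref{pieces} are $G_K$-equivariant.
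\item The filtration \eqref{filtration} is the same for every choice of $F$.
\end{enumerate}
\end{theorem}

The substance is in (4), and the idea is as follows. The filtration and the
identifications are built over $F^\nr$. They are therefore unchanged if we replace $F$
by any finite extension $E/K$ with $E^\nr=F^\nr$, Galois or not, and so they are
equivariant for every such $G_E$. Each Frobenius element of $G_K$ lies in one of these
subgroups, and each inertia element is a quotient of two Frobenius elements. Hence the
subgroups generate $G_K$.

\begin{remark}
The proof in \cite{DDM} develops ideas from \cite[Proof of Thm.~2]{ST} and \cite{CFKS}.
It constructs semilinear actions on the N\'eron model and the relative Picard scheme,
checks that Raynaud's isomorphism and the Serre--Tate reduction map respect them,
rederives the normalisation sequence equivariantly, and locates $T^t$ by Frobenius
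weights. It also uses Grothendieck's theorem, including orthogonality. Our argument
keeps this last input and dispenses with the other steps. For a treatment with
$\Q_l$-coefficients by vanishing cycles, which includes the monodromy operator, see
\cite[\S2]{BBWZ}.
\end{remark}

\begin{remark}
Passing to the fixed field of a Frobenius element is an old device, familiar from
Chebotarev's theorem and from class field theory \cite[IV, \S4]{Ne}. It was applied to
local Galois representations by T.~and V.~Dokchitser \cite{DD}, who recover a Weil
representation from its Euler factors over extensions. Their method is used to compute
the representations attached to curves in \cite[\S1]{BDW} and \cite[\S3]{BBWZ}. We
borrow the device, and apply it to the comparison maps themselves rather than to
traces. This is why it gives a result over $\Z_l$.
\end{remark}

The following example shows the argument at work.

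\begin{example}
Let $p$ be odd, $C/\Q_p\colon py^2=x^3+x^2+p$ and $F=\Q_p(\sqrt p)$. For
$u\in\Z_p^\times$ the field $E_u=\Q_p(\sqrt{up})$ has $E_u^\nr=F^\nr$, and over it $C$
becomes $z^2=u(x^3+x^2+p)$. The reduction is multiplicative, and is split exactly when
$u$ is a square. A Frobenius element of $G_{\Q_p}$ that fixes $\sqrt p$ lies in
$G_{E_1}$, so it acts on $H_1(\Upsilon,\Z)\cong\Z$ as $+1$. One that negates $\sqrt p$
lies in $G_{E_u}$ with $u$ a non-square, so it acts as $-1$. Thus $G_{\Q_p}$ acts
through the quadratic character $\chi$ of $F/\Q_p$, and $T$ has graded pieces
$\Z_l(1)\otimes\chi$ and $\Z_l\otimes\chi$.
\end{example}

\subsection*{Layout}
Parts (1)--(3) of Theorem \ref{main} are formal, and are checked in \S\ref{s:model}
essentially as in \cite{DDM}. The proof is completed in \S\ref{s:frob}.

So that no work is left inside a citation, \S\ref{s:bundles} proves Grothendieck's
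theorem as well, orthogonality included, by three lemmas on line bundles. These use no
N\'eron models, weights or vanishing cycles. They also give a second proof of (4),
which covers the extension in \cite{DDM} to perfect residue fields and to other groups
of automorphisms. A reader who accepts the semistable case and wants only
Theorem \ref{main} can stop after \S\ref{s:frob}.

\section{Semilinear action on the model}\label{s:model}

\begin{notation}\label{actions}
Put $L=F^\nr$, $R=\cO_L$ and $X=\cC\times_{\cO_F}R$, so that $X$ has generic fibre $C_L$
and special fibre $Y$. We let $\sigma\in G_K$ act as $\Spec(\sigma^{-1})$ on the spectra
of $F$, $\cO_F$, $k_F$, $L$, $R$, $\kbar$ and $\Kbar$. An action on a scheme over one of
these rings is \emph{semilinear} if the structure morphism is equivariant. In that case
$\sigma$ acts on sections by $P\mapsto\sigma\circ P\circ\sigma^{-1}$, and on line bundles
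(and families of them) by $(\sigma^{-1})^*$. The group $G_K$ acts on $C_F$, $C_L$ and
$C_\Kbar$ through the second factor, and this gives the usual actions on points and
on~$T$.
\end{notation}

We use two standard properties of minimal regular models of curves of positive genus
\cite[Thm.~9.3.21, Prop.~9.3.28]{Liu}. An isomorphism between the generic fibres of two
such models extends uniquely to the models, and their formation commutes with finite
unramified base change.

\begin{proof}[Proof of Theorem \ref{main} (1)--(3)]
(1) Composing $\cC\to\Spec\cO_F$ with $\sigma$ turns the scheme $\cC$ into another minimal
regular model, and $\sigma\colon C_F\to C_F$ is an $F$-isomorphism from the generic fibre
of the new model to that of the old one. It therefore extends uniquely, and by uniqueness
the extensions form an action. This gives an action on $\cC_{k_F}$ and diagonal actions
on $X$ and $Y$. The last one lifts uniquely to $\tilde Y$, so $G_K$ acts on $\Pic^0Y$ and
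$\Pic^0\tilde Y$. It permutes the components of $\tilde Y$ and the points above the
nodes, which are the vertices and the oriented edges of $\Upsilon$.

(2) The maps $C(L)\leftarrow X(R)\to Y(\kbar)$ restrict a section to a fibre, so they are
equivariant. The first is bijective by properness, and the image of the second contains
$Y(\kbar)_\ns$ by Hensel's lemma. This proves the formula. Two automorphisms of $Y$ over
$\sigma$ that satisfy it differ by a $\kbar$-automorphism fixing a dense set of points.
They are thus equal, as $Y$ is reduced and separated. The action on $Y$ determines that
on $\cC_{k_F}$, because $Y\to\cC_{k_F}$ is faithfully flat.

(3) We have $T_l\Pic^0\tilde Y=\bigoplus_{\Gamma\in\JJ}T_l\Pic^0\Gamma$, and $\sigma$ takes
the summand of $\Gamma$ to that of $\sigma\Gamma$. The sum over an orbit is therefore
induced from a stabiliser.
\end{proof}

\section{Frobenius elements}\label{s:frob}

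We first state the semistable case, which defines \eqref{filtration} and the
identifications \eqref{pieces}. It is found in \cite[IX, Thm.~2.4 and \S12]{SGA7}
(see also \cite[\S9.2]{BLR}), and is proved in \S\ref{s:bundles}. The field $K$ plays no
part in it.

\begin{theorem}[Grothendieck]\label{semistable}
Take a semistable curve of positive genus over a local field $F$, with $\cC$, $X$, $Y$,
$\Upsilon$ and $T$ as above.
\begin{itemize}
\item[(a)] Reduction\footnote{That is, extension to torsion line bundles on $X$, followed
by restriction to $Y$. It agrees with reduction on the N\'eron model over $R$, whose
identity component is $\Pic^0_{X/R}$ \cite[Thm.~9.5.4]{BLR}. This comparison serves only
to match the two usual descriptions of the filtration; the argument of this section
applies to either.} is an isomorphism $T^{I_F}\cong T_l\Pic^0Y$.
\item[(b)] Gluing at the nodes and pulling back to $\tilde Y$ give an exact sequence
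$$
  0\to H^1(\Upsilon,\Z)\otimes\Z_l(1)\to T_l\Pic^0Y\to T_l\Pic^0\tilde Y\to0 .
$$
The toric part $T^t\subset T^{I_F}$ is the submodule corresponding to the first term.
\item[(c)] Each of $T^t$ and $T^{I_F}$ is the annihilator of the other under the Weil
pairing. Hence
$T/T^{I_F}\cong\operatorname{Hom}(T^t,\Z_l(1))=H_1(\Upsilon,\Z)\otimes\Z_l$.
\item[(d)] These maps commute with $G_F$, which acts on $Y=\cC_{k_F}\times_{k_F}\kbar$
through the second factor.
\end{itemize}
\end{theorem}

The groups and maps in (a)--(c) are defined in terms of $X/R$ and the separable closure
$\Kbar$ of $L$; note that $I_F=G_L$. Only (d) refers to the subfield $F$ of $L$, and we
now vary this subfield.

\begin{definition}
A finite extension $E$ of $K$ in $\Kbar$ is \emph{admissible} if $E^\nr=L$, or
equivalently if $I_E=I_F$.
\end{definition}

\begin{lemma}\label{generate}
The subgroups $G_E$ with $E$ admissible generate $G_K$.
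\end{lemma}

\begin{proof}
Let $\phi\in G_K$ be a Frobenius element, that is, a lift of the generator $1$ of
$G_K/I_K=\hat\Z$. The map $a\mapsto\phi^a$ splits $G_K\to\hat\Z$, so
$G_K=I_K\rtimes\phi^{\hat\Z}$. Since $I_F$ is normal in $G_K$ and open in $I_K$, the
subgroup $I_F\rtimes\phi^{\hat\Z}$ is open and meets $I_K$ in $I_F$. Its fixed field
$E_\phi$ is thus admissible. Any $\sigma\in G_K$ is $\tau\phi^a$ with $\tau\in I_K$ and
$a\in\hat\Z$. As $\tau\phi$ is again a Frobenius element,
\[
  \sigma=(\tau\phi)\cdot\phi^{a-1}\in G_{E_{\tau\phi}}\cdot G_{E_\phi}.\qedhere
\]
\end{proof}

\begin{lemma}\label{samemodel}
Let $E$ be admissible, and let $\cD/\cO_E$ be the minimal regular model of $C_E$. The
identity of $C_L$ extends to an isomorphism $\cD\times_{\cO_E}R\cong X$; in particular,
$\cD$ is semistable. Under this isomorphism, the action of $G_E\subset G_K$ on $X$ from
\S\ref{s:model} is the action through the second factor.
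\end{lemma}

\begin{proof}
The field $EF\subset L$ is finite and unramified over both $E$ and $F$. So $\cD$ and $\cC$
both become the minimal regular model of $C_{EF}$ over $\cO_{EF}$, and we base change to
$R$. The two actions of $G_E$ agree on $C_L$, which is a dense open subscheme of the
reduced separated scheme $X$, so they agree on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (4), (5)]
(4) The elements of $G_K$ that map each step of \eqref{filtration} onto itself and commute
with the three identifications form a subgroup. Let $E$ be admissible. By
Lemma \ref{samemodel}, Theorem \ref{semistable} applies to $C_E$ with the same $X/R$, and
hence with the same filtration and identifications. By the same lemma, the action of
$G_E$ in (d) is the restriction of our action of $G_K$. So the subgroup contains $G_E$,
and by Lemma \ref{generate} it is all of $G_K$.

(5) An element $\tau\in I_F$ acts trivially on $\Upsilon$, and hence on $T/T^{I_F}$. So
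$(\tau-1)^2=0$ on $T$, which gives $\tau^m-1=m(\tau-1)$ for $m\ge1$. If $F'$ is another
choice of field, then $\tau^m\in I_{F'}$ for some $m\ge 1$. As $T$ is torsion-free, $\tau$
fixes $T^{I_{F'}}$. Thus $T^{I_{F'}}\subset T^{I_F}$, with equality by symmetry. The two
toric parts agree as well, since both are the annihilator of this module.
\end{proof}

\section{Line bundles and Jacobians}\label{s:bundles}

\begin{notation}
In this section $K$ is the fraction field of any Henselian DVR with perfect residue
field, $F/K$ is finite Galois, and $C_F$ is any semistable curve over $F$ of genus
$g\ge1$, with Jacobian $A$. The remaining notation is unchanged, and $n$ denotes a power
of $l$. The functor $T_l=\operatorname{Hom}(\Q_l/\Z_l,-)$ on abelian groups is left
exact, kills finite groups, and preserves short exact sequences with divisible first
term. A torsion line bundle on a proper curve has degree $0$ on every component, so
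$T_l\Pic=T_l\Pic^0$ for the curves below.
\end{notation}

The next three lemmas are parts (a), (b) and (c) of Theorem \ref{semistable}. Their
ingredients are classical: the intersection matrix is used as in \cite{Ra} and
\cite{AW}, the gluing is that of \cite[\S9.2]{BLR}, and \eqref{congruence} is the divisor
form of the compatibility of cup products with specialisation.

\begin{lemma}\label{lema}
Restriction to the two fibres of $X$ gives isomorphisms
$$
  T^{I_F}\xleftarrow{\ \sim\ }T_l\Pic X\xrightarrow{\ \sim\ }T_l\Pic^0Y .
$$
\end{lemma}

\begin{proof}
The groups $\cO(X)^\times=R^\times$ and $\cO(Y)^\times=\kbar^\times$ are $n$-divisible. By
Kummer theory, $(\Pic X)[n]$ and $(\Pic Y)[n]$ therefore classify $\mu_n$-torsors on $X$
and on $Y$. For a proper scheme over a Henselian local ring, restriction to the closed
fibre is an equivalence on finite \'etale covers \cite[Tag 0A48]{Stacks}. This gives the
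isomorphism on the right.

For the one on the left, let $d\colon\Pic X\to\Z^\JJ$ record the degrees on the components
of $Y$. Since $X$ is regular, $\Pic X\to\Pic C_L$ is onto, and its kernel consists of the
classes of vertical divisors $V=\sum a_\Gamma\Gamma$. These satisfy
$$
  V\cdot V=-\sum_{\text{edges }\Gamma\Gamma'\text{ of }\Upsilon}(a_\Gamma-a_{\Gamma'})^2 .
$$
As $\Upsilon$ is connected, $d(V)=0$ exactly when $V$ is a multiple of the principal
divisor $Y$. It follows that $\ker d$ injects into $\Pic C_L$. It also follows that the
$d(V)$ form a subgroup of rank $|\JJ|-1$ in the sum-zero part of $\Z^\JJ$, so the
quotient $\Phi$ is finite. Extending a line bundle to $X$ and applying $d$ now gives an
exact sequence
$$
  0\to\ker d\to\Pic^0(C_L)\to\Phi .
$$
Here $\Pic^0(C_L)=A(L)$, because $C_L$ has a rational point by Hensel's lemma. Since
$\ker d$ contains the torsion of $\Pic X$, applying $T_l$ gives
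$T_l\Pic X\cong T_l(A(L))=T^{I_F}$.
\end{proof}

\begin{lemma}\label{lemb}
The map $T_l\Pic^0Y\to T_l\Pic^0\tilde Y$ is onto, with kernel
$H^1(\Upsilon,\Z)\otimes\Z_l(1)$.
\end{lemma}

\begin{proof}
A line bundle on $Y$ is a line bundle on $\tilde Y$ with an identification of its two
fibres above each node. In particular, $\Pic Y\to\Pic\tilde Y$ is onto. A gluing of the
trivial bundle is a $\kbar^\times$-valued function $c$ on the oriented edges of $\Upsilon$
that is inverted when an edge is reversed, in other words a $1$-cochain. Changing the
trivialisation multiplies $c$ by an arbitrary coboundary. So the kernel is the divisible
group $H^1(\Upsilon,\kbar^\times)=H^1(\Upsilon,\Z)\otimes\kbar^\times$. Now apply $T_l$.
\end{proof}

Thus $T^t$ consists of the elements of $T_l\Pic X=T^{I_F}$ that die on $\tilde Y$. Recall
that the Weil pairing on the Jacobian of a smooth curve is perfect and, with a suitable
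sign convention, is given by
\begin{equation}\label{weil}
  e_n([D],[D'])=f(D')/f'(D),\qquad \dv f=nD,\quad\dv f'=nD',
\end{equation}
for divisors $D$, $D'$ with disjoint supports \cite{Ho}. The value of a function at a
closed point is understood as its norm to the ground field.

\begin{lemma}\label{lemc}
Each of $T^t$ and $T^{I_F}$ is the annihilator of the other.
\end{lemma}

\begin{proof}
Let $x,x'\in(\Pic X)[n]$. As $X$ is projective over $R$, a line bundle on it is trivial
near any given finite set of points. So we can represent $x$ by a divisor $D$ that avoids
the nodes and generic points of $Y$, and $x'$ by a divisor $D'$ that avoids these points
and also $D\cap Y$. By properness, $D$ and $D'$ are disjoint. Write $nD=\dv f$ and
$nD'=\dv f'$ on $X$.

Each component $Z$ of $D'$ is finite and flat over $R$, and $f$ is a unit on it. Norms
commute with base change, so $f(Z_L)=N_{Z/R}(f)\in R^\times$ reduces to the value of
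$f|_Y$ on the divisor $Z|_Y$. The same holds for $f'$ and the components of $D$. Applying
\eqref{weil} on $C_L$ and on each $\Gamma$, we find
\begin{equation}\label{congruence}
  e_n(x|_{C_L},x'|_{C_L})\equiv\prod_{\Gamma\in\JJ}e_n(x|_\Gamma,x'|_\Gamma)
  \pmod{\mathfrak m_R}.
\end{equation}
If $x$ dies on $\tilde Y$ then the right side is $1$, and so is the left side, since
reduction is injective on $\mu_n$. Hence $T^t$ is orthogonal to $T^{I_F}$.

Let $t$ be the rank of $H^1(\Upsilon,\Z)$ and $a$ the sum of the genera of the $\Gamma$.
Then $g=p_a(Y)=a+t$. By Lemmas \ref{lema} and \ref{lemb}, the ranks of $T^t$ and $T^{I_F}$
are $t$ and $t+2a$, which add up to $2g$. Both modules are saturated in $T$, because
$T/T^{I_F}$ and $T^{I_F}/T^t\cong T_l\Pic^0\tilde Y$ are torsion-free. As the pairing on
$T$ is perfect, the lemma follows.
\end{proof}

Part (d) of Theorem \ref{semistable} is the case $K=F$, $G=G_F$ of the following result.

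\begin{theorem}\label{general}
Let $G$ be a group with a homomorphism to $G_K$, acting semilinearly on $C_F$. Then
Theorem \ref{main} (1)--(4) hold with $G$ in place of $G_K$, and all the maps in
Theorem \ref{semistable} (a)--(c) commute with $G$. If $C_F$ comes from a curve over $K$,
then (5) holds as well.
\end{theorem}

\begin{proof}
The proof of (1)--(3) in \S\ref{s:model} applies as it stands. The morphisms
$$
  C_\Kbar\longrightarrow X\longleftarrow Y\longleftarrow\tilde Y
$$
are $G$-equivariant, and hence so is pullback of line bundles along them. In
Lemma \ref{lemb}, an element $\sigma$ takes the bundle glued by $c$ to the bundle glued by
$e\mapsto\sigma(c(\sigma^{-1}e))$, which is the natural action on
$H^1(\Upsilon,\kbar^\times)$. Finally, \eqref{weil} shows that
$e_n(\sigma x,\sigma x')=\sigma e_n(x,x')$. The maps in (a)--(c) are made from these
three operations, so they commute with $G$, and (4) follows. The proof of (5) in
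\S\ref{s:frob} uses only Lemma \ref{lemc} and (4) for $G=I_F$.
\end{proof}

\end{document}
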